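# A complete metric on all quasi-plurisubharmonic functions of positive mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta showed that the relative low energy spaces $\mathcal E_\psi(X,\theta,\phi)$ carry a complete quasi-metric $I_\psi$. We construct an explicit complete metric $d_\psi$ on them with $d_\psi\le I_\psi\le 20(n+1)d_\psi$, where the linear growth in the dimension is optimal. The same formula gives a complete metric on all $\theta$-psh functions of positive mass, with one point added and no restriction on singularity types. We also characterize the weights for which $I_\psi$ is a quasi-metric, obtain complete geodesic metrics for convex weights, and show that triangles of potentials satisfy all of Horn's inequalities.

## 1. Introduction

Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $n$, and let $\theta$ be a smooth closed real $(1,1)$-form with big class. Let $\mathrm{PSH}$ consist of the $\theta$-psh functions and the constant $-\infty$. Write $\mathrm{MA}(u)=\theta_u^n$ for the non-pluripolar Monge–Ampère measure and $m(u)$ for its mass, with $\mathrm{MA}(-\infty)=0$. Let $u\wedge v$ be the largest element of $\mathrm{PSH}$ below $\min(u,v)$.

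A *weight* is a continuous nondecreasing function $\psi:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. It may be bounded. Throughout, $\phi=P_\theta[\phi]$ is a model potential of mass $V>0$, and

$$\mathcal E(\phi)=\{u\le\phi+O(1):m(u)=V\},\qquad \mathcal E_\psi(\phi)=\Big\{u\in\mathcal E(\phi):\int\psi(|u-\phi|)\,\mathrm{MA}(u)<\infty\Big\},$$

$$I_\psi(u,v)=\int_X\psi(|u-v|)\,(\mathrm{MA}(u)+\mathrm{MA}(v)).$$

For $\psi(t)=t^p$ we write $\mathcal E^p(\phi)$.

### Previous results

* **Concave weights.** For $\theta$ Kähler, $\phi=0$ and $\psi$ smooth and unbounded, Darvas [D2] constructed a complete metric with $d_\psi\le I_\psi\le2^{2n+5}d_\psi$. His proof uses Chen's $\varepsilon$-geodesics. He asked for extensions to singular settings, and whether $\mathcal E$ itself has a natural geometry. For general $(\theta,\phi)$, Gupta [G1], extending [GLZ], proved that $I_\psi$ is a complete quasi-metric with constant $8\cdot3^{n+1}$. His metric comes from abstract metrization and is comparable to a small power of $I_\psi$. See also [DV].
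* **Convex weights.** After [D1, DDL2, DL, Tr1], Xia [X1] constructed a locally complete metric on $\mathcal E^p(\phi)$, $p\ge1$. Gupta [G2] obtained a complete geodesic metric when $\phi$ has minimal or analytic singularities.
* **Varying singularities.** The pseudometric $d_{\mathcal S}$ of [DDL3] depends only on singularity types. Trusiani [Tr1, Tr2] metrized unions of spaces $\mathcal E^1(\phi)$ over totally ordered families of $\phi$.

### New results

For $u,v\in\mathrm{PSH}$ and $t\in\mathbb R$, put $p_t=(u+t)\wedge v$ and define

$$F_{u,v}(t)=m(v)-\mathrm{MA}(p_t)(\{p_t=v\}),\qquad G_{u,v}=F_{u,v}+F_{v,u},$$

$$d_\psi(u,v)=\int_0^\infty G_{u,v}(t)\,d\psi(t).$$

**Theorem A.** *For every concave weight $\psi$, $d_\psi$ is a complete metric on $\mathcal E_\psi(\phi)$, and*

$$d_\psi\le I_\psi\le20(n+1)\,d_\psi.\tag{1}$$

*In the setting of [D2] it equals Darvas's metric. By (1), $I_\psi$ has quasi-triangle constant at most $20(n+1)$. On $\mathbb P^n$ with $\psi(t)=t$, the constant in (1) must be at least $n+1$, and the quasi-triangle constant must be at least $n/(1+\log n)$.*

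The next theorem removes the prescribed singularity. Let $\mathcal P=\{u:m(u)>0\}\cup\{-\infty\}$.

**Theorem B.** *For every concave weight $\psi$, $d_\psi$ is a complete metric on $\mathcal P$ with values in $[0,\infty]$.*

1. *If $\psi$ is unbounded, $\mathcal E_\psi(\phi)$ is exactly the set of points at finite distance from $\phi$.*
2. *If $\psi$ is bounded, $d_\psi$ is finite. For $u_j,u$ of positive mass, $d_\psi(u_j,u)\to0$ if and only if $u_j\to u$ in capacity and $d_{\mathcal S}(u_j,u)\to0$.*
3. *If $\psi$ is bounded, $d_\psi$ is a complete metric on the whole class $\mathcal E(\phi)$, and it metrizes convergence in capacity there.*

For $u,v\in\mathcal E(\phi)$ we will see that $F_{u,v}(t)=|\{\rho_{u,v}>t\}|$ for a nonincreasing function $\rho_{u,v}:(0,V)\to\mathbb R$. For smooth Kähler potentials this is Lempert's *rise* [Le]. When $\rho_{u,v}$ is integrable, let $\lambda^N(u,v)\in\mathbb R^N$ list its averages over the $N$ equal subintervals of $(0,V)$.

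**Theorem C.**

1. *For an arbitrary weight $\psi$, $I_\psi$ is a quasi-metric on $\mathcal E_\psi(\phi)$ if and only if $\psi$ is doubling, that is, $\sup_{t>0}\psi(2t)/\psi(t)<\infty$. In that case it is complete.*
2. *If $\chi$ is a convex doubling weight, then $D_\chi(u,v)=\inf\{A>0:d_{\chi(\cdot/A)}(u,v)\le1\}$ is a complete metric on $\mathcal E_\chi(\phi)$, and weak geodesics are metric geodesics. This covers $\mathcal E^p(\phi)$ for every $p\ge1$ and every $\phi$.*
3. *For $u,v,w\in\mathcal E^1(\phi)$ and $N\ge1$, there are Hermitian $N\times N$ matrices $A,B$ such that $A$, $B$, $A+B$ have spectra $\lambda^N(u,v)$, $\lambda^N(v,w)$, $\lambda^N(u,w)$.*

## 2. Tools

We use the following known facts. Differences of potentials are understood off pluripolar sets.

**(P1)** Non-pluripolar products are multilinear and plurifine local, and they do not charge pluripolar sets [BEGZ]. Their total masses are monotone in the singularity types of the factors [WN, DDL1].

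**(P2)** Suppose $u_j\to u$ in capacity, and that uniformly bounded quasi-continuous functions $\chi_j\ge0$ converge in capacity to a quasi-continuous $\chi$. Then $\int\chi\,\mathrm{MA}(u)\le\liminf\int\chi_j\mathrm{MA}(u_j)$ [DDL4, Thm. 2.6]. Monotone convergence implies convergence in capacity.

**(P3)** If $u\le v$, then $\mathrm{MA}(u)\le\mathrm{MA}(v)$ on $\{u=v\}$ [DDL3, §4]. If $f$ is quasi-continuous and $P(f)$ is its $\theta$-psh envelope, then $\mathrm{MA}(P(f))$ is carried by $\{P(f)=f\}$ [DDL4, Thm. 2.7].

**(P4)** $m(u)+m(v)\le m(u\wedge v)+m(\max(u,v))$ [DDL3, §5]. The case $u\wedge v\equiv-\infty$ is Lemma 5.1 there.

**(P5)** If $w\le v$ and $m(w)=m(v)>0$, then $P_\theta[w]=P_\theta[v]$. If also $\mathrm{MA}(w)(w<v)=0$, then $w=v$ [DDL1, Thm. 1.3, Prop. 3.11].

**(P6)** If $\sup_Xq=0$, then $\mathrm{Cap}_\omega(q<-M)\le C_0/M$, with $C_0$ independent of $q\in\mathrm{PSH}$ and $M>0$. A sequence in $\mathrm{PSH}$ that is pointwise bounded above on a non-pluripolar set is uniformly bounded above [GZ].

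**(P7)** Let $m_k(u)=\int\theta_u^k\wedge\theta_{P(0)}^{n-k}$. The pseudometric $d_{\mathcal S}(u,v)$ is comparable to $\sum_{k=0}^n\big(2m_k(\max(u,v))-m_k(u)-m_k(v)\big)$ [DDL3, §3].

For $u,v$ of the same singularity type, put $u_r=(1-r)u+rv$ and

$$E(v,u)=\int_0^1\!\!\int_X(v-u)\,\mathrm{MA}(u_r)\,dr,\qquad E(-\infty,-\infty)=0.$$

On each singularity type,

$$E(w,u)=E(w,v)+E(v,u),\qquad E(u+c,u)=c\,m(u),\qquad E(v,u)\le\int(v-u)\,\mathrm{MA}(u).\tag{2}$$

The cocycle identity is the usual consequence of integration by parts, which holds for arbitrary singularity types [X2, Lu]. For the inequality, the comparison principle [DDL1, Cor. 3.6] gives $\mathrm{MA}(u_r)(v-u>t)\le\mathrm{MA}(u)(v-u>t)$ for all $t$, and the two measures have equal mass.

## 3. The triangle inequality

The first lemma adapts the contraction argument of [DDL2].

**Lemma 1.** *If $x\le y$ have the same singularity type and $z\in\mathrm{PSH}$, then $E(y\wedge z,x\wedge z)\le E(y,x)$.*

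*Proof.* The two envelopes have the same singularity type, and we may assume they are not $-\infty$. Put $x_i=x+\frac iN(y-x)$ and $q_i=x_i\wedge z$. By (P3), $\mathrm{MA}(q_i)$ is carried by $\{q_i=z\}\cup\{q_i=x_i\}$. On the first set $q_{i+1}=q_i$. On the second, $q_{i+1}-q_i\le(y-x)/N$ and $\mathrm{MA}(q_i)\le\mathrm{MA}(x_i)$. Hence (2) gives

$$E(q_{i+1},q_i)\le\frac1N\int(y-x)\,\mathrm{MA}(x_i).$$

Sum over $0\le i<N$ and let $N\to\infty$. ∎

**Lemma 2.** *If $u_k\downarrow u$ in $\mathrm{PSH}$, where $u\equiv-\infty$ is allowed, then $F_{u,v}(t)\le\liminf_kF_{u_k,v}(t)$.*

*Proof.* We may assume $v\not\equiv-\infty$. Let $q=\max(p_t,v-1)$. Then $m(q)=m(v)$, and $\mathrm{MA}(q)=\mathrm{MA}(p_t)$ on $\{p_t>v-1\}$ by locality. Therefore

$$F_{u,v}(t)=\mathrm{MA}(q)(q<v).$$

The functions $q_k$ defined in the same way from $u_k$ decrease to $q$. Apply (P2) with $\chi_k=\min(1,N(v-q_k))$, and then let $N\to\infty$. ∎

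Set $\sigma(u,v)=m(v)-m(u\wedge v)\ge0$ and $s(u,v)=\sigma(u,v)+\sigma(v,u)$.

**Lemma 3.** *The function $F=F_{u,v}$ is nonincreasing and right-continuous. With $\sigma=\sigma(u,v)$, it satisfies $\sigma\le F\le m(v)$ and*

$$\mathrm{MA}(v)(v>u+t)\le F(t)\le\sigma+\mathrm{MA}(u)(v>u+t),\tag{3}$$

$$\int_a^bF\,dt=(b-a)\sigma+E(p_b,p_a).\tag{4}$$

*For all but countably many $t$,*

$$F(t)=\sigma+\mathrm{MA}(p_t)(p_t=u+t)=\sigma+m(u)-F_{v,u}(-t).\tag{5}$$

*Proof.* If $u\wedge v\equiv-\infty$, then $F\equiv m(v)=\sigma$ and everything is clear. Otherwise all $p_t$ have the singularity type of $u\wedge v$, so

$$F(t)=\sigma+\mathrm{MA}(p_t)(p_t<v).$$

By (P3), $\mathrm{MA}(p_t)(p_t<v)\le\mathrm{MA}(u)(u+t<v)$ and $\mathrm{MA}(p_t)(p_t=v)\le\mathrm{MA}(v)(v\le u+t)$. This proves (3).

Let $\eta(t)=E(p_t,p_0)$, and let $A$ be either $\{p_t<v\}$ or $\{p_t=u+t\}$. Almost everywhere for $\mathrm{MA}(p_t)$, we have $p_t=u+t$ on $A$ and $p_t=v$ off $A$. So for every real $r$ we have $p_r-p_t\le(r-t)\mathbf 1_A$ almost everywhere, and (2) gives

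$$\eta(r)-\eta(t)\le(r-t)\,\mathrm{MA}(p_t)(A).$$

Thus $\eta$ is concave, and both choices of $A$ give supergradients at $t$. This proves monotonicity, (4), and the first equality in (5). The second equality is the definition of $F_{v,u}(-t)$. Right-continuity follows from Lemma 2 with $u_k=u+1/k$. ∎

The definition gives $F_{u+b,v+c}(t)=F_{u,v}(t+b-c)$. For $t\ge0$ it also gives

$$F_{u,v}(t)=F_{u\wedge v,v}(t),\qquad F_{u,v}(t)=0\ \text{ if }v\le u.\tag{6}$$

Put $\Delta_a(u,v)=\int_0^aF_{u,v}\,dt$.

**Proposition 4.** *For all $u,v,w\in\mathrm{PSH}$, $0<a\le\infty$ and $r,t\in\mathbb R$,*

$$\Delta_a(u,w)\le\Delta_a(u,v)+\Delta_a(v,w),\tag{7}$$

$$F_{u,w}(r+t)\le F_{u,v}(r)+F_{v,w}(t).\tag{8}$$

*For concave $\psi$, $d_\psi$ satisfies the triangle inequality on $\mathrm{PSH}$.*

*Proof.* It suffices to prove (7) for finite $a$. By (4), (2) and the identity $(u+a)\wedge v=(u\wedge(v-a))+a$,

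$$\Delta_a(u,v)=a\,\sigma(u,v)+E\big((u+a)\wedge v,\ u\wedge v\big)=a\,m(v)-E\big(u\wedge v,\ u\wedge(v-a)\big).$$

The second expression and Lemma 1, with $z=v$, show that $\Delta_a(u,w)\le\Delta_a(u\wedge v,w)$. The first expression and the cocycle identity give

$$\begin{aligned}\Delta_a(u\wedge v,w)={}&a\,\big(m(w)-m(u\wedge v\wedge w)\big)\\&+E\big((u+a)\wedge(v+a)\wedge w,\ (u+a)\wedge v\wedge w\big)\\&+E\big((u+a)\wedge v\wedge w,\ u\wedge v\wedge w\big).\end{aligned}$$

We bound the three lines in turn.

* Applying (P4) to $u\wedge v$ and $v\wedge w$ gives $m(u\wedge v)+m(v\wedge w)\le m(u\wedge v\wedge w)+m(v)$. So the first line is at most $a\sigma(u,v)+a\sigma(v,w)$.
* By Lemma 1 with $z=u+a$, the second line is at most $E((v+a)\wedge w,v\wedge w)$.
* By Lemma 1 with $z=w$, the third line is at most $E((u+a)\wedge v,u\wedge v)$.

Adding these proves (7). To get (8), apply (7) to $(u+r+t,\,v+t,\,w)$, divide by $a$, and let $a\to0$.

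A concave weight has the form $\psi(t)=ct+\int_{(0,\infty)}\min(t,a)\,d\nu(a)$, with $c\ge0$ and $\nu=-\psi''\ge0$. Hence $\int_0^\infty F\,d\psi=c\Delta_\infty+\int\Delta_a\,d\nu(a)$, and (7) gives the last claim. ∎

We record some consequences, used freely below.

* By (6) and (8), $F_{u,v}$ is nonincreasing in $u$ and nondecreasing in $v$.
* By Lemma 3, $s(u,v)=\lim_{t\to\infty}G_{u,v}(t)$. So $s$ is a pseudometric by (8). Also $|m(u)-m(v)|\le s(u,v)$.
* Since $G_{u,v}$ is nonincreasing, $\psi(t)G_{u,v}(t)\le d_\psi(u,v)$, and $d_\psi(u,v)=\int_0^\infty\psi\big(|\{t>0:G_{u,v}(t)>\alpha\}|\big)\,d\alpha$. In particular, $\psi_1\le C\psi_2$ implies $d_{\psi_1}\le Cd_{\psi_2}$.

## 4. Comparison with $I_\psi$

**Lemma 5.** *If $w\le v$, then $\mathrm{MA}(w)(v>w+r)\le e\,F_{w,v}\big(\frac r{n+1}\big)$.*

*Proof.* Assume $w\not\equiv-\infty$ and put $z=(nw+v)/(n+1)\le v$. Multilinearity gives $\mathrm{MA}(w)\le(1+1/n)^n\mathrm{MA}(z)$. By (3), the left side is therefore at most

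$$e\,\mathrm{MA}(z)\big(z>w+\tfrac r{n+1}\big)\le e\,F_{w,z}\big(\tfrac r{n+1}\big)\le e\,F_{w,v}\big(\tfrac r{n+1}\big).\qquad∎$$

The next lemma is a quantitative estimate for the extrapolation envelopes used in [DDL3, Lemma 4.3].

**Lemma 6.** *Let $w\le v$, $w\not\equiv-\infty$ and $T>0$. There is $q\in\mathrm{PSH}$, possibly $-\infty$, such that*

$$q+Tv\le(1+T)w,\qquad F_{q,w}(Tr)\le e(1+T)^nF_{w,v}\big(\tfrac r{n+1}\big)\quad\text{for all }r>0.$$

*Proof.* Put $w_k=\max(w,v-k)$ and $q_k=P(w_k-T(v-w_k))$. Then $w_k-Tk\le q_k\le w_k$, so $\sigma(q_k,w_k)=0$. The $q_k$ decrease to some $q\in\mathrm{PSH}$.

The $\theta$-psh function $z_k=(q_k+Tv)/(1+T)$ satisfies $z_k\le w_k$ quasi-everywhere, hence everywhere. By (P3), $\mathrm{MA}(q_k)$ is carried by $\{z_k=w_k\}$. On that set $w_k-q_k=T(v-w_k)$ and

$$\mathrm{MA}(q_k)\le(1+T)^n\mathrm{MA}(z_k)\le(1+T)^n\mathrm{MA}(w_k).$$

Using (3), Lemma 5 and $w\le w_k$, we obtain

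$$F_{q_k,w}(Tr)\le F_{q_k,w_k}(Tr)\le(1+T)^n\mathrm{MA}(w_k)(v>w_k+r)\le e(1+T)^nF_{w,v}\big(\tfrac r{n+1}\big).$$

Let $k\to\infty$ and use Lemma 2. ∎

**Proposition 7.** *For all $u,v\not\equiv-\infty$ and $r>0$,*

$$G_{u,v}(r)-s(u,v)\le\big(\mathrm{MA}(u)+\mathrm{MA}(v)\big)(|u-v|>r)\le10\,G_{u,v}\Big(\frac r{2n+2}\Big).$$

*Hence, for every weight, with the convention $\infty\cdot0=0$,*

$$d_\psi\le I_\psi+\psi(\infty)\,s,\qquad I_\psi\le10\,d_{\psi((2n+2)\,\cdot)}.\tag{9}$$

*Proof.* The first inequality follows from (3). For the second, let $w=u\wedge v$. If $w\equiv-\infty$, then $G_{u,v}\equiv m(u)+m(v)$ and there is nothing to prove.

Otherwise take $q$ from Lemma 6 with $T=1/n$. Quasi-everywhere,

$$u-q\ge w-q\ge(v-w)/n\ge(v-u)/n.$$

By (3), (8), Lemma 6 and (6),

$$\mathrm{MA}(u)(v>u+r)\le F_{q,u}\big(\tfrac rn\big)\le F_{q,w}\big(\tfrac r{2n}\big)+F_{w,u}\big(\tfrac r{2n}\big)\le e^2F_{u,v}\big(\tfrac r{2n+2}\big)+F_{v,u}\big(\tfrac r{2n}\big).$$

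Also $\mathrm{MA}(v)(v>u+r)\le F_{u,v}(r)$. Add these two estimates to the two obtained by exchanging $u$ and $v$, and use $e^2+2<10$. Integration against $d\psi(r)$ gives (9). ∎

## 5. Proof of Theorem B

Write $d$ for the distance associated with the weight $\min(t,1)$, and write $\Delta=\Delta_1$. Then $d(u,v)=\Delta(u,v)+\Delta(v,u)\ge s(u,v)$.

The functions $G_{u,v}$ are bounded by $M=2\,\mathrm{vol}(\theta)$. So for every weight and every $\varepsilon>0$,

$$d\le M\varepsilon+d_\psi/\psi(\varepsilon).\tag{10}$$

If $\psi$ is bounded, then $d_\psi$ is finite, and $d_\psi(u_j,u)\to0$ exactly when $G_{u_j,u}(t)\to0$ for all $t>0$. So all bounded weights give the same convergent sequences.

**Step 1: nondegeneracy, for any weight.** Suppose $u,v\in\mathcal P$ and $d_\psi(u,v)=0$. Then $G_{u,v}=0$ on $(0,\infty)$, so $u$, $v$ and $w=u\wedge v$ have equal mass. If this mass is zero, then $u=v=-\infty$. Otherwise Lemma 5 and (6) give $\mathrm{MA}(w)(w<v)=0$, and $w=v$ by (P5). Likewise $w=u$.

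**Step 2: completeness of $d$.** We follow the monotone envelope scheme of [D1]. Let $(u_j)$ be $d$-Cauchy. Then $m(u_j)$ has a limit $m_\infty$. If $m_\infty=0$, then $d(u_j,-\infty)=m(u_j)\to0$.

Assume $m_\infty>0$, and pass to a subsequence with $d(u_j,u_{j+1})\le2^{-j}$. Put $x_{j,k}=u_j\wedge\dots\wedge u_k$. By (6) and monotonicity,

$$\Delta(x_{j,k+1},x_{j,k})=\Delta(u_{k+1},x_{j,k})\le\Delta(u_{k+1},u_k)\le2^{-k}.$$

So $\Delta(x_{j,k},u_j)\le2^{1-j}$ by (7). Let $x_j=\lim_kx_{j,k}\le u_j$. Lemma 2 and Fatou's lemma give

$$d(x_j,u_j)=\Delta(x_j,u_j)\le2^{1-j}.$$

In particular $m(x_j)\to m_\infty$, and $x_j\not\equiv-\infty$ for large $j$.

The $x_j$ increase, and for $k\ge j$ we have $\Delta(x_j,x_k)\le\Delta(x_j,u_k)\le2^{2-j}$. Lemma 5 and monotone convergence yield

$$\int\min\big(\sup_kx_k-x_j,\,1\big)\,\mathrm{MA}(x_j)\le e(n+1)2^{2-j}.$$

For large $j$ the right side is less than $m(x_j)$, so $\sup_kx_k<\infty$ on a non-pluripolar set. By (P6), $u=(\sup_kx_k)^*$ is $\theta$-psh. It equals $\sup_kx_k$ quasi-everywhere, and $m(u)=m_\infty$ by (P1) and (P2). Now (3) gives

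$$d(x_j,u)=\Delta(x_j,u)\le m(u)-m(x_j)+e(n+1)2^{2-j}\longrightarrow0.$$

Hence $d(u_j,u)\to0$.

**Step 3: completeness for any weight.** Suppose $d_\psi(u_j,u_k)\to0$ as $j,k\to\infty$. By (10) and Step 2, $d(u_k,u)\to0$ for some $u\in\mathcal P$. By (8),

$$G_{u_j,u}(t+\varepsilon)\le G_{u_j,u_k}(t)+G_{u_k,u}(\varepsilon).$$

Letting $k\to\infty$ and then $\varepsilon\to0$ gives $G_{u_j,u}\le\liminf_kG_{u_j,u_k}$. By Fatou's lemma, $d_\psi(u_j,u)\le\liminf_kd_\psi(u_j,u_k)$, which tends to $0$.

Together with Proposition 4 and Step 1, this proves the first assertion of Theorem B.

**Step 4: the energy classes.** We claim that $\mathcal E(\phi)=\{u:s(u,\phi)=0\}$. If $u\in\mathcal E(\phi)$, then $u\wedge\phi$ has the singularity type of $u$, so $s(u,\phi)=0$. Conversely, if $s(u,\phi)=0$, then $m(u)=V$, and (P5) gives

$$u-\sup_Xu\le P_\theta[u]=P_\theta[u\wedge\phi]=P_\theta[\phi]=\phi.$$

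Since $s\le d$ is a pseudometric, $\mathcal E(\phi)$ is $d$-closed and $s$ vanishes on it.

For doubling $\psi$, and in particular for concave $\psi$,

$$\mathcal E_\psi(\phi)=\{u\in\mathcal E(\phi):d_\psi(u,\phi)<\infty\}.\tag{11}$$

The inclusion $\supset$ follows from (9). For the other inclusion, choose $C>0$ with $u\le\phi+C$. Then (3) gives $d_\psi(u,\phi)\le\int\psi(|u-\phi|)\,\mathrm{MA}(u)+V\psi(C)$.

If $\psi$ is unbounded, $d_\psi(u,\phi)<\infty$ already forces $s(u,\phi)=0$. This proves part 1.

**Step 5: sufficiency in part 2.** By (P4), $s(u,v)\le2m(\max(u,v))-m(u)-m(v)$. So by (P7), $d_{\mathcal S}(u_j,u)\to0$ implies $s(u_j,u)\to0$.

Assume now that $s(u_j,u)\to0$ and $u_j\to u$ in capacity. Then $m(u_j)\to m(u)$. Apply (P2) with $\chi_j=1-\min(|u_j-u|,1)$, first to $(u_j)$ and then to the constant sequence $u$. This gives $I_{\min(t,1)}(u_j,u)\to0$. By (9), $d(u_j,u)\to0$.

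**Step 6: necessity in part 2.** Suppose $d(u_j,u)\to0$ and $m(u)>0$. Put $w_j=u_j\wedge u$, which has positive mass for large $j$. Let $(v_j)$ be either $(u_j)$ or the constant sequence $u$. In both cases $F_{w_j,v_j}(t)\to0$ for every $t>0$.

Fix $T>0$, and take $q_j$ from Lemma 6 applied to $w_j\le v_j$. Then

$$\mathrm{MA}(u)(u>q_j+2)\le F_{q_j,u}(2)\le F_{q_j,w_j}(1)+F_{w_j,u}(1)\longrightarrow0.$$

Choose $C$, independent of $T$, with $u\le C$ and $\mathrm{MA}(u)(u>2-C)>0$. It follows that $\sup_Xq_j\ge-C$ for large $j$. Therefore

$$0\le T(v_j-w_j)\le w_j-q_j\le2C-(q_j-\sup_Xq_j).$$

By (P6), whenever $T\varepsilon>2C$,

$$\limsup_j\mathrm{Cap}_\omega(v_j-w_j>\varepsilon)\le\frac{C_0}{T\varepsilon-2C}.$$

Moreover $w_j\ge(Tv_j+q_j)/(1+T)$ with $q_j\not\equiv-\infty$. So for large $j$, (P1) gives

$$\big(\tfrac T{1+T}\big)^nm_k(v_j)\le m_k(w_j)\le m_k(v_j),\qquad 0\le k\le n.$$

Since $T$ is arbitrary, $v_j-w_j\to0$ in capacity and $d_{\mathcal S}(v_j,w_j)\to0$. Using both choices of $(v_j)$ proves part 2. Part 3 follows from Steps 3–6, because $\mathcal E(\phi)$ is closed and $s=0$ on it. ∎

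## 6. Proof of Theorem A

By Theorem B, (10), (11) and the closedness of $\mathcal E(\phi)$, $d_\psi$ is a finite complete metric on $\mathcal E_\psi(\phi)$. There $s=0$, and concavity gives $\psi((2n+2)t)\le(2n+2)\psi(t)$. So (9) gives (1).

**Agreement with Darvas's metric.** Let $\theta$ be Kähler, let $u,v$ be smooth Kähler potentials, and let $(u_r)$ be their weak geodesic. Then $\{\dot u_0\ge t\}=\{p_t=u+t\}$ (see [G2, §2]). On this set $\mathrm{MA}(p_t)=\mathrm{MA}(u)$, by the $C^{1,\bar1}$ regularity of rooftop envelopes (see [DDL4, Ch. 2]). By (5), for all but countably many $t>0$,

$$G_{u,v}(t)=\mathrm{MA}(u)(|\dot u_0|>t).$$

Hence $d_\psi(u,v)=\int\psi(|\dot u_0|)\,\mathrm{MA}(u)$, which is the definition in [D2]. Both metrics are comparable to $I_\psi$, and Kähler potentials are dense [D2, Thms. 1.2, 1.3]. So the two metrics agree.

**Lower bounds for the constants.** On $\mathbb P^n$ let $\theta=dd^c\log\|z\|$, normalized to have volume $1$, and let $\psi(t)=t$. With $\ell=\max_{i\ge1}\log|z_i|$, define bounded potentials

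$$u=\max(\ell,\log|z_0|-1)-\log\|z\|,\qquad v=\max(\ell,\log|z_0|)-\log\|z\|.$$

The probability measure $\mathrm{MA}(u)$ is carried by the torus $|z_1|=\dots=|z_n|=|z_0|/e$, where $v-u=1$. On the open set $\{v>u\}$ we have $\theta_v=0$. So on that set $w_c=(1-c)u+cv$ satisfies $\mathrm{MA}(w_c)=(1-c)^n\mathrm{MA}(u)$. Consequently

$$I_\psi(u,v)=1,\qquad d_\psi(u,v)=E(v,u)=\frac1{n+1},\qquad I_\psi(u,w_c)+I_\psi(w_c,v)=c+(1-c)^n.$$

At $c=(\log n)/n$, the last quantity is at most $(1+\log n)/n$. ∎

## 7. Proof of Theorem C

**Part 1.** Suppose $\psi(2t)\le K\psi(t)$. By (8), $G_{u,w}(2t)\le G_{u,v}(t)+G_{v,w}(t)$. Hence

$$d_\psi(u,w)\le K\big(d_\psi(u,v)+d_\psi(v,w)\big).$$

By Steps 1, 3 and 4 of §5, $d_\psi$ is a complete quasi-metric on $\mathcal E_\psi(\phi)$. It is comparable to $I_\psi$ by (9).

Conversely, a quasi-triangle inequality with constant $C$, applied to $\phi$, $\phi+t$, $\phi+2t$, gives $\psi(2t)\le2C\psi(t)$.

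**Part 2.** Put $L_{u,v}(c)=\int_c^\infty F_{u,v}\,dt$. Applying (7) with $a=\infty$ to translates gives

$$L_{u,w}(b+c)\le L_{u,v}(b)+L_{v,w}(c).\tag{12}$$

Write $\chi(t)=\int_{[0,\infty)}(t-c)_+\,d\nu(c)$ with $\nu\ge0$. Then

$$A\,d_{\chi(\cdot/A)}(u,v)=\int(L_{u,v}+L_{v,u})(Ac)\,d\nu(c).$$

So (12) yields

$$(A+B)\,d_{\chi(\cdot/(A+B))}(u,w)\le A\,d_{\chi(\cdot/A)}(u,v)+B\,d_{\chi(\cdot/B)}(v,w).$$

This gives the triangle inequality for $D_\chi$. Since $\chi$ is convex and doubling, $D_\chi$ is finite, or tends to zero, exactly when $d_\chi$ does. By Part 1, $D_\chi$ is a complete metric.

Let $(u_r)$ be the weak geodesic joining $u_0,u_1\in\mathcal E(\phi)$, that is, the largest subgeodesic with boundary values at most $u_0,u_1$. It is convex in $r\in[0,1]$ and lies above $u_0\wedge u_1$, so it stays in $\mathcal E(\phi)$. By the gluing lemma, its restrictions to subintervals are weak geodesics. We claim that

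$$F_{u_a,u_b}((b-a)t)=F_{u_0,u_1}(t)\qquad(0\le a<b\le1,\ t\in\mathbb R).\tag{13}$$

First take $a=0$, and put $y_r=u_r-rt$. Kiselman's minimum principle (see [G2, §2]) gives

$$p:=y_0\wedge y_1=\inf_{0<r<1}y_r,\qquad p':=y_0\wedge y_b=\inf_{0<r<b}y_r.$$

On the plurifine open set $\{-\infty<p'<y_b\}$, convexity forces $y_r$ to increase on $[b,1]$. So $p=p'<y_1$ there, and locality gives

$$F_{u_0,u_b}(bt)=\mathrm{MA}(p')(p'<y_b)\le\mathrm{MA}(p)(p<y_1)=F_{u_0,u_1}(t).$$

On the other hand $p\le p'\le u_0$, so (P3) gives $\mathrm{MA}(p)(p=u_0)\le\mathrm{MA}(p')(p'=u_0)$. By (5), this is the reverse inequality for all but countably many $t$. Right-continuity proves (13) for $a=0$.

For general $a$, apply this case to the geodesic from $u_b$ to $u_0$ and use (5). For almost every $t$,

$$F_{u_a,u_b}((b-a)t)=V-F_{u_b,u_a}(-(b-a)t)=V-F_{u_b,u_0}(-bt)=F_{u_0,u_b}(bt).$$

This proves (13). Applying it in both directions gives $D_\chi(u_a,u_b)=(b-a)D_\chi(u_0,u_1)$. By (11), the geodesic stays in $\mathcal E_\chi(\phi)$ when its endpoints lie there.

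**Part 3.** On $\mathcal E(\phi)$, (3) shows that $F_{u,v}$ decreases from $V$ to $0$, so $\rho_{u,v}$ is defined. By (5), $\int_0^V|\rho_{u,v}|=d_{\mathrm{id}}(u,v)$, where $\mathrm{id}(t)=t$. This is finite on $\mathcal E^1(\phi)$. Since $L_{u,v}(c)=\int_0^V(\rho_{u,v}-c)_+$, we have

$$\int_0^\alpha\rho_{u,v}=\inf_{c\in\mathbb R}\big(\alpha c+L_{u,v}(c)\big),\qquad0\le\alpha\le V.\tag{14}$$

By (12) and (14), $\lambda^N$ is continuous for $d_{\mathrm{id}}$. By (3), $\max(u,\phi-k)\to u$ in $d_{\mathrm{id}}$ for $u\in\mathcal E^1(\phi)$. The set of spectra of triples $(A,B,A+B)$ is closed, by compactness of $U(N)$. So we may assume that $(u_1,u_2,u_3)=(u,v,w)$ all have the singularity type of $\phi$.

We use the theorem of Knutson and Tao [KT1, KT2] in the following form. A *hive* is a real function $h$ on $\{\beta\in\mathbb Z_{\ge0}^3:|\beta|=N\}$ such that

$$h(\gamma+2\mathbf e_i)+h(\gamma+\mathbf e_j+\mathbf e_k)\le h(\gamma+\mathbf e_i+\mathbf e_j)+h(\gamma+\mathbf e_i+\mathbf e_k)\tag{15}$$

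whenever $\gamma\in\mathbb Z^3_{\ge0}$, $|\gamma|=N-2$ and $\{i,j,k\}=\{1,2,3\}$. The successive increments of a hive along the sides $N\mathbf e_2\to N\mathbf e_1$, $N\mathbf e_3\to N\mathbf e_2$ and $N\mathbf e_3\to N\mathbf e_1$ are the spectra of some Hermitian matrices $A$, $B$ and $A+B$.

We obtain a hive as the Legendre transform of a supermodular function, an idea from discrete convex analysis [M, DK]. For $x\in\mathbb R^3$ put

$$Q_x=(u_1+x_1)\wedge(u_2+x_2)\wedge(u_3+x_3),\qquad f(x)=\tfrac NVE(Q_x,\phi),\qquad h(\beta)=\inf_x\big(\beta\cdot x-f(x)\big).$$

The function $h$ is finite, because $f(x)-N\min_ix_i$ is bounded. We have $Q_{\min(x,y)}=Q_x\wedge Q_y$ and $Q_{\max(x,y)}\ge Q_x,Q_y$. Lemma 1, applied to $Q_x\le Q_{\max(x,y)}$ with $z=Q_y$, gives

$$f(x)+f(y)\le f(\max(x,y))+f(\min(x,y)).\tag{16}$$

Take arbitrary test points $x,y$ for the two terms on the right of (15). Adding a multiple of $(1,1,1)$ to $x$ does not change $\beta\cdot x-f(x)$, so we may assume $x_i=y_i$. Then

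$$(\gamma+2\mathbf e_i)\cdot\max(x,y)+(\gamma+\mathbf e_j+\mathbf e_k)\cdot\min(x,y)\le(\gamma+\mathbf e_i+\mathbf e_j)\cdot x+(\gamma+\mathbf e_i+\mathbf e_k)\cdot y.$$

Combining this with (16) and taking infima proves (15).

It remains to compute the boundary values. Let $\beta=l\mathbf e_i+(N-l)\mathbf e_j$. Since $f$ is nondecreasing, we may send $x_k\to+\infty$ in the infimum, which removes $u_k$ from $Q_x$. Normalize $x_j=0$ and write $x_i=c$. By (4), $E(u_j,(u_i+c)\wedge u_j)=L_{u_i,u_j}(c)$. Hence (14) gives

$$h(\beta)+\tfrac NVE(u_j,\phi)=\inf_c\big(lc+\tfrac NVL_{u_i,u_j}(c)\big)=\tfrac NV\int_0^{lV/N}\rho_{u_i,u_j}.$$

So the increments from $N\mathbf e_j$ to $N\mathbf e_i$ are $\lambda^N(u_i,u_j)$, as required. ∎
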